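# A Short Proof of the Radial Law for Random Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawada proved that, for bounded symmetric or Gaussian coefficients, the proportion of zeros of a random polynomial of degree $n$ in the disk of radius $1+x/n$ tends almost surely to $\frac12(1+\coth x-1/x)$, at the rate $n^{-1/34}(\log n)^{7/2}$. This contains the answer to Erdős Problem #522. We give a short proof from Jensen's formula and the Efron–Stein inequality. It covers every nondegenerate centered law with finite moments, allows any dependence between degrees, and gives the rate $n^{-1/10+o(1)}$. For random signs, a supplementary argument gives $n^{-1/3+o(1)}$.

## 1. Introduction

Consider the polynomial
$$f_n(z)=\sum_{k=0}^n\xi_kz^k,$$
whose coefficients are independent copies of a real or complex random variable $\xi$. Let $\nu_n(r)$ count its zeros in $\{|z|\le r\}$ with multiplicity, and put $\nu_n\equiv0$ if $f_n\equiv0$. For random signs, Erdős [6] asked whether $\nu_n(1)/n\to1/2$ almost surely. Kawada [8] answered this by finding the almost-sure distribution of the zeros at distance of order $1/n$ from the unit circle. Our aim is a simpler proof of that theorem.

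### 1.1. The radial law and Erdős's question

The limiting profile is
$$\Phi(x)=\frac{\int_0^1te^{2xt}\,dt}{\int_0^1e^{2xt}\,dt}=\frac12\Big(1+\coth x-\frac1x\Big),\qquad \Phi(0)=\frac12,$$
and we measure the error by
$$\Delta_n(A)=\sup_{|x|\le A}\Big|\frac{\nu_n(1+x/n)}n-\Phi(x)\Big|.$$

**Theorem 1.1 (Radial law).** *Suppose that $\xi$ has mean zero and finite moments of all orders, and is not almost surely zero. For all $A\ge1$ and $\kappa,D>0$,*
$$\mathbb P\big(\Delta_n(A)>n^{-1/10+\kappa}\big)=O(n^{-D}).\tag{1.1}$$
*Hence there is one event of probability one on which, for every $A\ge 1$, we have $\Delta_n(A)\le n^{-1/11}$ for all large $n$.*

The last assertion follows from (1.1) by the Borel–Cantelli lemma, applied for each integer $A$. It therefore holds for the partial sums of one series, and for any other coupling of the degrees.

Kawada's radial law [8, Theorem 1.1] is the bound $\Delta_n(A)\le C_An^{-1/34}(\log n)^{7/2}$ for partial sums, when $\xi$ is nondegenerate, bounded and symmetric, or is real or circular Gaussian. Theorem 1.1 contains it in full, including laws with an atom at zero. The case $x=0$ answers Erdős's question. Uniform convergence on all of $\mathbb R$ also follows, because $\nu_n/n$ is monotone with values in $[0,1]$ and $\Phi$ increases from $0$ to $1$.

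### 1.2. A sharper rate for random signs

By a separate method, Kawada obtains $\nu_n(1)=n/2+O(n^{3/4}\sqrt{\log n})$ almost surely for signs [8, Corollary 1.2]. A refinement of our proof improves this as well.

**Theorem 1.2 (Littlewood polynomials).** *If $\mathbb P(\xi=\pm1)=\frac12$, then (1.1) holds with $1/3$ in place of $1/10$. In particular, under any coupling of the degrees, almost surely $\nu_n(1)=n/2+O(n^{2/3+\kappa})$ for every $\kappa>0$.*

We do not treat the variance asymptotics or the other fluctuation theorems of [8].

### 1.3. Ideas of the proofs

By Jensen's formula, it suffices to control circular averages of $\log|f_n|$. In [8], the singularity of the logarithm is handled by the log-integrability theorem of Nazarov, Nishry and Sodin [9]. Concentration comes from a multivariate Berry–Esseen theorem at pairs of angles. The resulting failure probabilities are not summable, so a further argument passes from sparse degrees to all degrees. Two observations replace these three steps.

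First, resample the coefficients $\xi_0,\dots,\xi_m$. If the old and new polynomials are both small at a point, so is their difference, which has degree at most $m$. Factoring the difference shows that it is rarely small. This lets us replace $\log|v|$ by $\frac12\log(|v|^2+\varepsilon^2)$.

Second, changing $\xi_k$ changes a smooth circular average, to first order, by a multiple of the $k$th Fourier coefficient of one bounded function. Bessel's inequality controls all these changes together. The Efron–Stein inequality then gives failure probabilities smaller than any power of $n$.

### 1.4. Related work

The profile $\Phi$ for expected counts goes back to Shepp and Vanderbei [12] and to Ibragimov and Zeitouni [7]. Yakir [14] proved Erdős's statement in probability. The reduction in Lemma 2.1 is his, in the form used in [8]. He also avoids [9] for signs, using Esseen's inequality and Turán's lemma. Kawada reports informal arguments for the almost-sure sign case by Chojecki and by Kwon and Zou, which we know only through his account.

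A truncated logarithm was used by Choi and Erdélyi [5]. Lemma 3.1 is a classical estimate of Cartan–Remez type, and Söze [13] combines symmetrization with Turán's lemma in a spirit close to Lemma 3.2. Lemma 4.2 is a quantitative form of the Salem–Zygmund central limit theorem [11], which Angst and Poly [1] applied to almost-sure counts of real zeros. Nguyen and Zeitouni [10] applied concentration of measure to such counts. Lemmas 4.1 and 5.1 are simple versions of inequalities from [2] and [4], and we include their proofs. The notation $\prec$ and the self-improving moment bound of Section 5 follow common practice in random matrix theory.

### 1.5. Organization

Section 2 reduces zero counts to logarithmic averages. Section 3 removes the singularity, and Section 4 completes the proof of Theorem 1.1. Section 5 is needed only for Theorem 1.2.

## 2. Preliminaries

We normalize the polynomial on each circle. The radial law then follows once the average of its logarithm is shown to be nearly independent of the radius.

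### 2.1. Normalization

Scale $\xi$ so that $\mathbb E|\xi|^2=1$, and let $(\xi_k')$ be an independent copy of $(\xi_k)$. Fix $A$. Throughout, $n$ is large and $|x|\le A+2$. Constants $c,C>0$ may depend on $A$ and on the law of $\xi$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.

Let $\mu$ be the uniform probability measure on the unit circle, and put
$$\sigma(x)^2=\sum_{k=0}^ne^{2kx/n},\qquad a_k=\frac{e^{kx/n}}{\sigma(x)},\qquad X(z)=\frac{f_n(e^{x/n}z)}{\sigma(x)}=\sum_{k=0}^na_k\xi_kz^k.$$
Then
$$\sum_ka_k^2=1,\qquad cn^{-1/2}\le a_k\le Cn^{-1/2}.\tag{2.1}$$

We write $U\prec\alpha$ if $\mathbb P(|U|>n^\kappa\alpha)=O(n^{-D})$ for all $\kappa,D>0$, uniformly in $x$. The event $f_n\equiv0$ has exponentially small probability and can be ignored in such statements.

### 2.2. Jensen's formula

Put $I(x)=\int\log|X|\,d\mu$.

**Lemma 2.1 (From averages to counts).** *Let $h=n^{-\beta}$ with $0<\beta<1$. If $I(x+h)-I(x)\prec h^2$ for $|x|\le A+1$, then $\Delta_n(A)\prec h$.*

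*Proof.* Comparing Riemann sums with integrals gives
$$\Phi_n(x):=(\log\sigma)'(x)=\sum_k\frac kn\,a_k^2=\Phi(x)+O(1/n).$$
With $N(s)=\nu_n(e^{s/n})/n$, Jensen's formula reads
$$I(x+h)-I(x)=\int_x^{x+h}\big(N(s)-\Phi_n(s)\big)\,ds.$$
Take a union bound over $x\in h\mathbb Z\cap[-A-1,A+1]$, and use that $\Phi$ is Lipschitz on bounded intervals. With probability $1-O(n^{-D})$, the average of $N$ over each of these intervals $[x,x+h]$ is $\Phi(x)+O(n^\kappa h)$.

Since $N$ is nondecreasing, $N(s)$ lies between the averages over the two neighbors of the interval containing $s$. Hence $N(s)=\Phi(s)+O(n^\kappa h)$ for all $|s|\le A+\frac12$. For $|x|\le A$, take $s=n\log(1+x/n)=x+O(1/n)$. ∎

## 3. The singularity of the logarithm

We show that extremely small values of $X$ contribute almost nothing to $I$. The first lemma is deterministic and is effective for low degree. Resampling transfers it to degree $n$.

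### 3.1. Small values

**Lemma 3.1 (Sublevel sets).** *Let $g$ be a polynomial of degree at most $m$, where $m\ge1$, with a coefficient of modulus at least $M>0$. Then $\mu\{|g|\le s\}\le2(s/M)^{1/(2m)}$ for $s>0$.*

*Proof.* Write
$$g(z)=\lambda\prod_{j=1}^d\frac{z-r_je^{i\theta_j}}{1+r_j},\qquad r_j\ge0,\quad d\le m.$$
The sum of the moduli of the coefficients is submultiplicative and equals one for each factor, so $|\lambda|\ge M$. Put $s_j=|\sin\frac{\theta-\theta_j}2|$, with $\theta_j=0$ for $d<j\le m$. Since
$$|e^{i\theta}-r_je^{i\theta_j}|^2=(1-r_j)^2+4r_js_j^2\ge(1+r_j)^2s_j^2,$$
we have $|g(e^{i\theta})|\ge Ms_1\cdots s_m$. The arithmetic–geometric mean inequality and the bound $\sin(\pi u/2)\ge u$ on $[0,1]$ give
$$\int\Big(\frac M{|g|}\Big)^{1/(2m)}d\mu\le\frac1m\sum_{j=1}^m\int s_j^{-1/2}\,d\mu\le\int_0^1u^{-1/2}\,du=2.$$
Apply Markov's inequality. ∎

Since $\mathbb E|\xi_k|^2=1$ and $\mathbb E|\xi_k-\xi_k'|^2=2$, the events $|\xi_k|\ge1$ and $|\xi_k-\xi_k'|\ge1$ both have positive probability. In particular, the event $\mathcal H=\{\max_{k\le n}|\xi_k|\ge1\}$ has probability at least $1-e^{-cn}$.

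**Lemma 3.2 (Resampling).** *For $t\ge\log n$,*
$$\mathbb E\big[\mathbf 1_{\mathcal H}\,\mu\{|X|\le e^{-t}\}\big]\le Ce^{-c\sqrt t}.$$

*Proof.* By (2.1), every $a_k$ is at least $ce^{-t/2}$. If $t\ge n^2$, then on $\mathcal H$ Lemma 3.1 bounds the measure by $Ce^{-t/(4n)}\le Ce^{-\sqrt t/4}$.

Otherwise put $m=\lceil\sqrt t\,\rceil\le n$, and form $\widetilde X$ from $X$ by replacing $\xi_0,\dots,\xi_m$ with $\xi_0',\dots,\xi_m'$. Given the remaining coefficients, $X(z)$ and $\widetilde X(z)$ are independent and identically distributed. By the Cauchy–Schwarz inequality,
$$\big(\mathbb E\,\mu\{|X|\le e^{-t}\}\big)^2\le\mathbb E\,\mu\{|X|\le e^{-t},\,|\widetilde X|\le e^{-t}\}\le\mathbb E\,\mu\{|X-\widetilde X|\le2e^{-t}\}.$$
The polynomial $X-\widetilde X$ has degree at most $m$. Outside an event of probability $e^{-cm}$, it has a coefficient of modulus at least $ce^{-t/2}$. Lemma 3.1 therefore bounds the right side by $e^{-cm}+Ce^{-t/(4m)}\le Ce^{-c\sqrt t}$. ∎

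### 3.2. Smoothing

For $0<\varepsilon\le1$ and $v\in\mathbb C$ put
$$\phi_\varepsilon(v)=\tfrac12\log(|v|^2+\varepsilon^2),\qquad\psi_\varepsilon(v)=\varepsilon\,\partial_\varepsilon\phi_\varepsilon(v)=\frac{\varepsilon^2}{|v|^2+\varepsilon^2},$$
and let $I_\varepsilon(x)=\int\phi_\varepsilon(X)\,d\mu$ and $T_\varepsilon(x)=\int\psi_\varepsilon(X)\,d\mu$. By homogeneity in $(v,\varepsilon)$, the derivatives in $v$ of order $j\ge1$ satisfy
$$|D^j\phi_\varepsilon(v)|+|D^j\psi_\varepsilon(v)|\le C_j(|v|^2+\varepsilon^2)^{-j/2}.\tag{3.1}$$

**Proposition 3.3 (Cost of smoothing).** *For each $x$ and every $D>0$, with probability $1-O(n^{-D})$,*
$$0\le I_\varepsilon-I\le2T_\varepsilon\log^3n+1/n.$$

*Proof.* We have $I_\varepsilon-I=\int_0^\varepsilon T_s\,ds/s$. Put $\delta=\exp(-2\log^3n)$. Since $T_s$ increases with $s$, the range $s\ge\delta$ contributes at most $2T_\varepsilon\log^3n$.

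For the other range use $T_s\le s+\mu\{|X|\le\sqrt s\}$ and substitute $s=e^{-2t}$. Lemma 3.2 gives
$$\mathbb E\Big[\mathbf 1_{\mathcal H}\int_0^\delta T_s\,\frac{ds}s\Big]\le C\int_{\log^3n}^\infty e^{-c\sqrt t}\,dt=O(n^{-D-1}).$$
Markov's inequality finishes the proof. ∎

## 4. Smooth averages and the radial law

It remains to estimate $I_\varepsilon$ and $T_\varepsilon$. Both are circular averages of smooth functions of $X$, so one lemma handles both.

### 4.1. Concentration

For a real function $Z$ of $\xi_0,\dots,\xi_n$, let $Z^{(k)}$ be its value with $\xi_k$ replaced by $\xi_k'$, and put
$$\nabla Z=\Big(\sum_k(Z-Z^{(k)})^2\Big)^{1/2}.$$
The Efron–Stein inequality [3, Theorem 3.1] states that $\operatorname{Var}Z\le\sum_k\mathbb E(Z-Z^{(k)})_+^2$ whenever $Z$ is square integrable.

**Lemma 4.1 (Higher moments).** *If $Z$ has finite moments of all orders, then $\|Z-\mathbb EZ\|_p\le p\|\nabla Z\|_p$ for $p=2,4,8,\dots$.*

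*Proof.* Assume $\mathbb EZ=0$. The case $p=2$ follows from the Efron–Stein inequality. Apply the same inequality to $|Z|^p$, using $(|u|^p-|v|^p)_+\le p|u|^{p-1}|u-v|$. With Hölder's inequality this gives
$$\|Z\|_{2p}^{2p}\le\|Z\|_p^{2p}+p^2\,\mathbb E\big[|Z|^{2p-2}(\nabla Z)^2\big]\le\|Z\|_{2p}^{2p-2}\big(\|Z\|_p^2+p^2\|\nabla Z\|_{2p}^2\big).$$
The claim for $2p$ now follows from the claim for $p$. ∎

Let $G$ have density $\pi^{-1}e^{-|v|^2}$ on $\mathbb C$, and write $\partial,\bar\partial$ for the Wirtinger derivatives.

**Lemma 4.2 (Smooth averages).** *Let $\phi:\mathbb C\to\mathbb R$ be smooth, with derivatives of orders one to three bounded by $B$. Both $\phi$ and $B$ may depend on $n$. Then*
$$\int\phi(X)\,d\mu-\mathbb E\phi(G)\prec Bn^{-1/2}.$$

*Proof.* Put $Z=\int\phi(X)\,d\mu$.

*The fluctuation.* With $d_k=\xi_k'-\xi_k$, Taylor's formula gives
$$Z^{(k)}-Z=2\operatorname{Re}\Big(a_kd_k\int z^k\,\partial\phi(X)\,d\mu\Big)+O(Ba_k^2|d_k|^2).$$
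By Bessel's inequality, $\sum_k|\int z^k\,\partial\phi(X)\,d\mu|^2\le B^2$. Hence (2.1) yields
$$\nabla Z\le CBn^{-1/2}\big(1+\max_k|d_k|^2\big).$$
Since $\mathbb E\max_k|d_k|^{2p}\le C_pn$, Lemma 4.1 and Markov's inequality give
$$\mathbb P\big(|Z-\mathbb EZ|>n^\kappa Bn^{-1/2}\big)\le C_pn^{1-\kappa p}$$
for arbitrarily large $p$.

*The mean.* We use Lindeberg's replacement. Fix $z$, and replace the summands $a_k\xi_kz^k$ one at a time by independent centered Gaussian vectors in $\mathbb R^2$ with the same covariances. The Taylor terms of order at most two cancel in expectation, so $\mathbb E\phi(X(z))$ changes by at most $CB\sum_ka_k^3\le CBn^{-1/2}$.

The resulting Gaussian sum $\Gamma$ satisfies
$$\mathbb E|\Gamma|^2=1,\qquad\mathbb E\Gamma^2=\tau(z):=\mathbb E[\xi^2]\sum_ka_k^2z^{2k}.$$
Its covariance has eigenvalues $(1\pm|\tau|)/2$. Thus $\Gamma$ has the law of $SG$ for a real symmetric matrix $S$ with eigenvalues $\sqrt{1\pm|\tau|}$. As $\|S-\mathrm{Id}\|\le|\tau|$, we get $|\mathbb E\phi(\Gamma)-\mathbb E\phi(G)|\le CB|\tau(z)|$. By Parseval's identity,
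$$\int|\tau|\,d\mu\le\Big(\sum_ka_k^4\Big)^{1/2}\le Cn^{-1/2}.$$
Integrating over $z$ gives $|\mathbb EZ-\mathbb E\phi(G)|\le CBn^{-1/2}$. ∎

### 4.2. Proof of Theorem 1.1

Take $\varepsilon=n^{-1/10}$. By (3.1), Lemma 4.2 applies to $\phi_\varepsilon$ and $\psi_\varepsilon$ with $B=C\varepsilon^{-3}$, and then $Bn^{-1/2}=C\varepsilon^2$. Moreover,
$$\mathbb E\psi_\varepsilon(G)=\int_0^\infty\frac{\varepsilon^2e^{-u}}{u+\varepsilon^2}\,du\le C\varepsilon^2\log n.$$
Hence $T_\varepsilon\prec\varepsilon^2$ and $I_\varepsilon-\mathbb E\phi_\varepsilon(G)\prec\varepsilon^2$. Proposition 3.3 now gives
$$I(x)-\mathbb E\phi_\varepsilon(G)\prec\varepsilon^2.$$
The number $\mathbb E\phi_\varepsilon(G)$ does not depend on $x$, so $I(x+\varepsilon)-I(x)\prec\varepsilon^2$. Lemma 2.1 yields $\Delta_n(A)\prec n^{-1/10}$, which is (1.1). ∎

## 5. Littlewood polynomials

For the sharper rate we keep Lemma 2.1 and Proposition 3.3. In place of Section 4, we estimate $T_\varepsilon$ and the slope $I_\varepsilon'(x)$ by a discrete integration by parts.

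In this section $\xi_k=\pm1$. Now $Z^{(k)}$ denotes the value of $Z$ after $\xi_k$ is *flipped*, and $\nabla Z$ is defined accordingly. For $n^{-1/3}\le\varepsilon\le1$ put
$$\rho=(|X|^2+\varepsilon^2)^{-1/2},\qquad M_j=\int\rho^j\,d\mu,\qquad Q=\varepsilon^2M_4.$$
Then $\rho\le1/\varepsilon$ and $T_\varepsilon=\varepsilon^2M_2$. A flip moves $X$ by $-2a_k\xi_kz^k=O(\varepsilon)$, so $\rho$ changes by at most a constant factor along this segment.

We use two choices of weights, $b_k=1$ and $b_k=k/n-\Phi_n(x)$. For either choice put
$$Y=\sum_kb_ka_k\xi_kz^k,\qquad Y_*=1+\max_{|z|=1}|Y|,\qquad W=\operatorname{Re}\int Y\overline X\rho^2\,d\mu.$$
The Salem–Zygmund bound $\|Y_*\|_p\le C_p\sqrt{\log n}$ holds. Indeed, $|Y'(z)|\le Cn^{3/2}$ reduces the maximum to the roots of unity of order dividing $n^2$. At each of these, $Y$ is sub-Gaussian by Hoeffding's inequality, since $\sum_kb_k^2a_k^2\le1$.

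### 5.1. Flipping one sign

**Lemma 5.1 (Exchangeable pairs).** *Let $U,V,R$ be real functions of the signs with $V=\sum_kc_k(U-U^{(k)})+R$, where the constants $c_k$ lie in $[-1,1]$. For even $p\ge2$,*
$$\|V\|_p\le\|R\|_p+\big(p\,\|\nabla U\|_p\|\nabla V\|_p\big)^{1/2}.$$

*Proof.* A flip preserves the law, and $|u^{p-1}-v^{p-1}|\le p|u-v|(u^{p-2}+v^{p-2})$. Therefore
$$\begin{aligned}\big|\mathbb E\big[(U-U^{(k)})V^{p-1}\big]\big|&=\tfrac12\big|\mathbb E\big[(U-U^{(k)})\big(V^{p-1}-(V^{(k)})^{p-1}\big)\big]\big|\\&\le p\,\mathbb E\big[|U-U^{(k)}|\,|V-V^{(k)}|\,V^{p-2}\big].\end{aligned}$$
Sum over $k$ and apply the Cauchy–Schwarz and Hölder inequalities to get
$$\|V\|_p^p\le\|R\|_p\|V\|_p^{p-1}+p\,\|\nabla U\|_p\|\nabla V\|_p\|V\|_p^{p-2}.$$
This reduces to a quadratic inequality for $\|V\|_p$, which implies the claim. ∎

**Lemma 5.2 (Integration by parts).** *For either choice of weights,*
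$$W-Q\sum_kb_ka_k^2=\frac12\sum_kb_k\big(I_\varepsilon-I_\varepsilon^{(k)}\big)+O\Big(\frac{(1+Q)\log n}{n\varepsilon^2}\Big).$$

*Proof.* We have $2\partial\phi_\varepsilon(X)=\overline X\rho^2$ and $2\partial\bar\partial\phi_\varepsilon(X)=\varepsilon^2\rho^4$. Taylor's formula and (3.1) give
$$\begin{aligned}\tfrac12\big(I_\varepsilon-I_\varepsilon^{(k)}\big)={}&a_k\xi_k\operatorname{Re}\int z^k\overline X\rho^2\,d\mu-a_k^2Q\\&-2a_k^2\operatorname{Re}\int z^{2k}\partial^2\phi_\varepsilon(X)\,d\mu+r_k+O(n^{-2}M_4),\end{aligned}$$
where the cubic term satisfies
$$|r_k|\le Cn^{-3/2}\Big(\Big|\int z^{3k}\partial^3\phi_\varepsilon(X)\,d\mu\Big|+\Big|\int z^k\partial^2\bar\partial\phi_\varepsilon(X)\,d\mu\Big|\Big).$$

Multiply by $b_k$ and sum. The first line gives the left side of the lemma. The remainders total $O(Q/(n\varepsilon^2))$. By the Cauchy–Schwarz and Bessel inequalities,
$$\sum_k|r_k|\le Cn^{-1}M_6^{1/2}\le CQ^{1/2}/(n\varepsilon^2).$$

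The remaining term is at most $C\varepsilon^{-2}\int|K|\,d\mu$ in modulus, where $K=\sum_kb_ka_k^2z^{2k}$. The sequence $b_ka_k^2$ has maximum modulus and total variation $O(1/n)$. Summation by parts gives $|K|\le C\min\{1,(n|1-z^2|)^{-1}\}$, so $\int|K|\,d\mu\le Cn^{-1}\log n$. ∎

**Lemma 5.3 (Gradients).** *We have*
$$\nabla I_\varepsilon\le\frac{C(1+M_2)}{\sqrt n},\qquad\nabla W\le\frac{CY_*(1+M_2)}{\varepsilon\sqrt n},\qquad\nabla Q\le\frac{C(1+Q)}{\varepsilon^2\sqrt n}.$$

*Proof.* Each quantity has the form $Z=\int\chi(X,Y)\,d\mu$, and a flip moves $(X,Y)$ by $-2a_k\xi_kz^k(1,b_k)$. Suppose that along these segments the first and second derivatives of $\chi$ are $O(g_1(z))$ and $O(g_2(z))$. Apply Taylor's formula, and then Bessel's inequality to each first derivative of $\chi$, as in Lemma 4.2. This gives
$$\nabla Z\le Cn^{-1/2}\Big[\Big(\int g_1^2\,d\mu\Big)^{1/2}+\int g_2\,d\mu\Big].$$
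For $I_\varepsilon$ take $(g_1,g_2)=(\rho,\rho^2)$, and for $W$ take $\varepsilon^{-1}Y_*\,(\rho,\rho^2)$. For $Q$ the derivatives are $O(\varepsilon^2\rho^5)$ and $O(\varepsilon^2\rho^6)$, so we may take $(\varepsilon^{-1}\rho^2,\rho^4)$. ∎

### 5.2. Proof of Theorem 1.2

Fix an even $p\ge2$.

*Small values.* Take $b_k=1$, so that $Y=X$, $0\le W\le1$ and $\sum_kb_ka_k^2=1$. Put $q=1+\|Q\|_p$. Since $M_2\le M_4^{1/2}=Q^{1/2}/\varepsilon$, we have $\|1+M_2\|_p\le2q^{1/2}/\varepsilon$. Lemmas 5.1–5.3, with $U=I_\varepsilon$ and $V=Q$, give
$$q\le2+Cq\,\frac{\log n}{n\varepsilon^2}+C_p\,\frac{q^{3/4}}{(n\varepsilon^3)^{1/2}}.$$
Hence $\|Q\|_p\le C_p$, uniformly for $n^{-1/3}\le\varepsilon\le1$. Now $\partial_\varepsilon M_2=-2Q/\varepsilon$, and $M_2\le1$ at $\varepsilon=1$. Integrating in $\varepsilon$ and using Minkowski's inequality, we obtain
$$\|M_2\|_p\le C_p\log n.\tag{5.1}$$
Thus $T_\varepsilon\prec\varepsilon^2$, and Proposition 3.3 gives $I_\varepsilon-I\prec\varepsilon^2$.

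*The slope.* Take $\varepsilon=n^{-1/3}$ and $b_k=k/n-\Phi_n(x)$. Then $\sum_kb_ka_k^2=0$. Also $\partial_xa_k=b_ka_k$, so $W=I_\varepsilon'(x)$. Apply Lemmas 5.1–5.3 with $U=I_\varepsilon$ and $V=W$. The bound on $Q$, together with (5.1) and the bound on $Y_*$ at exponent $2p$, gives
$$\|I_\varepsilon'(x)\|_p\le C_p\frac{\log n}{n\varepsilon^2}+C_p\Big(\frac{\log^{5/2}n}{n\varepsilon}\Big)^{1/2}\le C_p\,\varepsilon\log^2n.$$
By Minkowski's inequality, $\|I_\varepsilon(x+\varepsilon)-I_\varepsilon(x)\|_p\le C_p\,\varepsilon^2\log^2n$ for $|x|\le A+1$. Since $p$ is arbitrary, Markov's inequality and the first step give $I(x+\varepsilon)-I(x)\prec\varepsilon^2$. Lemma 2.1 yields $\Delta_n(A)\prec n^{-1/3}$, and the Borel–Cantelli lemma gives the almost-sure statement. ∎
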